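\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{Building Smooth Reference Metrics on Three-Dimensional
Multicube Structures:\\ An Exact Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Summary}
\label{s:Summary}

A triangulation of a closed three-manifold with $n$ tetrahedra
determines a multicube structure with $4n$ cubes. A procedure for
building reference metrics on such structures was introduced in
Ref.~\cite{LRT} and extended by Lindblom and Rinne in Ref.~\cite{LR}.
On the 744 triangulations with $n\leq 8$ taken there from the Regina
catalog~\cite{Regina}, it produced 103 metrics of class $C^0$ and 40
of class $C^1$.

This note removes that limitation without adding any cubes.
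Theorem~\ref{t:Criterion} shows that a multicube structure admits a
reference metric if and only if its vertex links are simplicial, and
that a $C^\infty$ metric is then given by an explicit formula.
Theorem~\ref{t:Minimal} shows that this condition holds for every
minimal triangulation, of any size, of every closed
$\mathbb{P}^2$-irreducible manifold other than the lens spaces
$L(p,1)$, $p\geq 1$. All of the 744 structures therefore carry smooth
reference metrics, apart from those representing twelve manifolds.
The exception for $L(p,1)$ cannot be dropped, and small replacement
structures are given for all twelve.

\section{Freeing the Dihedral Angles}
\label{s:Angles}

A multicube structure on a closed connected three-manifold $\Sigma$
represents it as a finite set of cubes $[0,1]^3$ whose faces are glued
in pairs by isometries. Two faces of the same cube may be glued to
each other. The vertices, edges, faces and cubes in $\Sigma$ are
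called its cells. The link $L_v$ of a vertex $v$ is the surface made
of one triangle for each cube corner at $v$. Since $\Sigma$ is a
manifold, each link is a sphere and no edge is identified with itself
in reverse. A link is \emph{simplicial} if it has no loops, and no two
of its edges or triangles have the same vertices.

A \emph{$C^0$ reference metric} consists of a continuous positive
definite metric on each closed cube, such that the induced metrics
agree on glued faces and the dihedral angles add up to $2\pi$ at each
point of each edge. A \emph{smooth reference metric} is a Riemannian
metric that is $C^\infty$ in a differentiable structure for which
every closed cube is smoothly immersed in $\Sigma$. It is in
particular a $C^0$ reference metric, since the tangent wedges of the
cubes at an edge tile the tangent space. Its extrinsic curvatures
also match across the faces, as required of the $C^1$ metrics in
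Refs.~\cite{LRT,LR}.

\begin{theorem}
\label{t:Criterion}
The following properties of a multicube structure are equivalent:
(i)~it admits a $C^0$ reference metric; (ii)~all its vertex links are
simplicial; (iii)~it admits a smooth reference metric. When they
hold, Eq.~(\ref{e:Metric}) below defines a smooth reference metric,
and it satisfies $g_{ab}\geq\delta_{ab}$ in the Cartesian coordinates
of every cube.
\end{theorem}

To see that (i) implies (ii), consider the unit tangent vectors at a
cube corner. They form a convex spherical triangle with sides shorter
than $\pi$, whose angles are the dihedral angles at that corner. The
triangles at $v$ have matching sides, and their angles add up to
$2\pi$ around each vertex of $L_v$. So $L_v$ is a closed simply
connected surface of curvature one without cone points, i.e.\ the unit
sphere. On the unit sphere a geodesic arc shorter than $\pi$ has
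distinct endpoints and is determined by them, and a convex triangle is
determined by its vertices. Thus $L_v$ is simplicial.

It remains to construct a smooth metric from (ii). The use of linear
models of the vertex stars to smooth a simplicial manifold goes back
to Cairns~\cite{Cairns} and Whitehead~\cite{Whitehead}. What is needed
here is a formula that keeps the given cube coordinates and allows
self-identifications. The constraints of Ref.~\cite{LR} are
overdetermined because each cube edge is assigned one dihedral angle,
which must serve at both its ends. Here the geometry is chosen
independently at each vertex and then interpolated.

An \emph{occurrence} $A$ of a $d$-dimensional cell $\sigma$ is a cube
together with one of its $d$-dimensional faces that maps to $\sigma$.
After applying a symmetry of that cube, its coordinates can be written
$x=(u,z)$ with $u\in\R^d$ and $z\in\R^{3-d}$, where $\sigma$ is $z=0$
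and the coordinates $u$ on $\sigma$ are the same for all occurrences.
These will be called adapted coordinates. Two fixed functions are
used. The first is the diffeomorphism
\begin{equation}
H(t)=\sinh\left(\tan\frac{3\pi t}{2}\right)
\label{e:H}
\end{equation}
from $(-\tfrac13,\tfrac13)$ to $\R$, which is applied to vectors
componentwise. The second is the smooth step function $\eta(t)$, equal
to $0$ for $t\leq\tfrac13$, to $1$ for $t\geq\tfrac23$, and to
$\tfrac12[1+\tanh H(2t-1)]$ in between. We write $\eta_0=1-\eta$ and
$\eta_1=\eta$.

Each occurrence of a cell with $d\leq2$ will be assigned an invertible
$(3-d)\times(3-d)$ matrix $F^\sigma_A(u)$, with one column for each
component of $z$. For two occurrences of the same cell, set
\begin{equation}
M^\sigma_{BA}(u)=F^\sigma_B(u)^{-1}F^\sigma_A(u).
\label{e:M}
\end{equation}
These matrices will have three properties.
\begin{itemize}
\item[(a)] For each $u$, the cones spanned by the columns of the
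$F^\sigma_A(u)$ tile $\R^{3-d}$, and they meet one another exactly as
the cubes do around $\sigma$. Coordinate directions that are
identified by a face gluing have equal columns.
\item[(b)] $F^\sigma_A$ is smooth on $\R^d$. It is independent of
$u_i$ in each of the ranges $u_i\leq\tfrac13$ and $u_i\geq\tfrac23$.
\item[(c)] Let $\rho$ be the boundary cell $u_i=0$ of $\sigma$, and
list $u_i$ first among the coordinates normal to $\rho$. Then, for
$u_i\leq\tfrac13$,
\begin{equation}
M^\rho_{BA}=\begin{pmatrix}1&*\\0&M^\sigma_{BA}\end{pmatrix}.
\label{e:Block}
\end{equation}
The same holds at $u_i=1$ after the reflection $u_i\mapsto1-u_i$.
\end{itemize}

Consider first a vertex $v$. By Steinitz's theorem, the simplicial
sphere $L_v$ is the boundary complex of a convex polytope in $\R^3$.
Such a polytope can be found by solving linear
equations~\cite{RichterGebert}. Put the origin in its interior and
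rescale its vertices to unit vectors. This assigns a unit vector to
each edge end at $v$. The columns of $F^v_A$ are the vectors assigned
to the three edges at the corner $A$. Property (a) holds because the
cones over the faces of the polytope tile $\R^3$.

Next consider an edge $e$ with occurrences $A_1,\ldots,A_K$ in cyclic
order, where $A_j$ lies between the faces numbered $j$ and $j+1$
(mod $K$) around $e$. At the end $u=i\in\{0,1\}$, let $\mathbf a$ be
the vector assigned to $e$, and let $\mathbf a_j$ be the vector
assigned to the other edge of face $j$ at that corner. By property (a)
at the vertex, the projections of the $\mathbf a_j$ orthogonal to
$\mathbf a$ divide the plane into $K$ sectors. Let $r^i_j>0$ be their
lengths, and let $\psi^i_j\in(0,\pi)$ be the angle between projections
$j$ and $j+1$. Define
\begin{equation}
\psi_j(u)=\sum_{i=0}^1\eta_i(u)\psi^i_j,\qquad
\theta_j(u)=\sum_{k<j}\psi_k(u),\qquad
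\mathbf b_j(u)=\sum_{i=0}^1\eta_i(u)r^i_j
\begin{pmatrix}\cos\theta_j(u)\\ \sin\theta_j(u)\end{pmatrix},
\label{e:EdgeFrames}
\end{equation}
and $F^e_{A_j}=(\mathbf b_j,\mathbf b_{j+1})$. The angles $\psi_j(u)$
lie in $(0,\pi)$ and add up to $2\pi$ for every $u$, which gives (a).
Property (b) is immediate. At either end there is one orthonormal
basis, beginning with $\mathbf a$, in which every $F^v_{A_j}$ is block
upper triangular with diagonal blocks $1$ and $F^e_{A_j}(i)$. This
gives (c), and it shows that $|\det F^e_A(i)|=|\det F^v_A|$.

Finally consider an occurrence $A$ of a face $f$, with $u=(s,t)$. On
the four sides of the square define $\ell_A=\log|\det F^e_A|$, using
the corresponding edges of that cube. These values agree at the
corners, by the identity just obtained. Extend them by the standard
Coons interpolation,
\begin{equation}
\ell_A(s,t)=\sum_i\eta_i(s)\ell_A(i,t)+\sum_j\eta_j(t)\ell_A(s,j)
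-\sum_{i,j}\eta_i(s)\eta_j(t)\ell_A(i,j),
\label{e:Coons}
\end{equation}
where $i,j\in\{0,1\}$. Then $\ell_A(s,t)=\ell_A(0,t)$ for
$s\leq\tfrac13$, and similarly at the other sides. For the two
occurrences of $f$, set $F^f_A=e^{\ell_A}$ and $F^f_B=-e^{\ell_B}$.
Properties (a) and (b) are clear. Along a side $e$ of $f$, the
matrices $F^e_A$ and $F^e_B$ share their first column, and their
second columns lie on opposite sides of it. So $M^e_{BA}$ is upper
triangular with diagonal entries $1$ and
$-|\det F^e_A|/|\det F^e_B|=M^f_{BA}$, which is (c).

\section{Building the Atlas and the Metric}
\label{s:Atlas}

The coordinates of each cube will now be extended to the larger cube
$\Omega=(-\tfrac13,\tfrac43)^3$. The construction is modeled on the
charts of a toric variety, whose transition maps are linear in
logarithmic coordinates~\cite{Fulton}. The function $H$ plays the role
of the logarithm.

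Divide $\Omega$ into 27 \emph{zones}, one for each vertex, edge and
face of the cube and one for the cube itself. In adapted coordinates
the zone of a $d$-dimensional cell is
$[\tfrac13,\tfrac23]^d\times(-\tfrac13,\tfrac13)^{3-d}$. Let $X$ be
the disjoint union of the sets
$Z_\sigma=[\tfrac13,\tfrac23]^d\times\R^{3-d}$, one for each cell
$\sigma$ of $\Sigma$. Take one copy of $\Omega$ for each cube, and
define a map $\phi$ from their disjoint union onto $X$ by
\begin{equation}
\phi(u,z)=\bigl(u,\,F^\sigma_A(u)H(z)\bigr)\in Z_\sigma
\label{e:phi}
\end{equation}
on the zone of the occurrence $A$ of $\sigma$. (For $d=3$ this means
$\phi(u)=u$.) Each zone is mapped bijectively onto its $Z_\sigma$. The
points with the same image as $x=(u,z)$ are therefore
\begin{equation}
y_B(x)=\Bigl(u,\,H^{-1}\bigl[M^\sigma_{BA}(u)H(z)\bigr]\Bigr),
\label{e:Transition}
\end{equation}
one for each occurrence $B$ of $\sigma$.

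The main point is that Eq.~(\ref{e:Transition}) continues smoothly
across the boundaries of the zones. Define
\begin{equation}
\xi(t)=\frac1{H'(t)}
=\frac{2\cos^2(3\pi t/2)}{3\pi\cosh[\tan(3\pi t/2)]}
\end{equation}
for $|t|<\tfrac13$, and $\xi=0$ elsewhere. Each derivative of $\xi$ is
bounded by a polynomial in $|\tan(3\pi t/2)|$ divided by
$\cosh[\tan(3\pi t/2)]$, so $\xi$ is smooth on $\R$. The time-$s$ flow
$\Phi(t,s)$ of $\xi\,\partial_t$ is consequently smooth on $\R^2$. It
satisfies
\begin{equation}
H[\Phi(t,s)]=H(t)+s\quad\text{for }|t|<\tfrac13,\qquad
\Phi(t,s)=t\quad\text{for }t\geq\tfrac13.
\label{e:Flow}
\end{equation}

Fix a point in the zone of $A$ and a second occurrence $B$. By
reflecting the coordinates $u$ in both cubes, we may assume that the
point lies in the open set
$N=(-\tfrac13,\tfrac23)^d\times(-\tfrac13,\tfrac13)^{3-d}$. For $d=0$,
Eq.~(\ref{e:Transition}) is already a smooth map of $N$. For $d=3$ it
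is the identity, and extends as such. In the other two cases let $v$
be the vertex at the origin, drop the subscripts $BA$, and label rows
and columns by the coordinates to which they belong.

When $\sigma$ is an edge $e$, define $y=y(x)$ on $N$ by
\begin{equation}
y^1=\Phi\bigl(x^1,\,M^v_{12}H(x^2)+M^v_{13}H(x^3)\bigr),\qquad
\begin{pmatrix}H(y^2)\\H(y^3)\end{pmatrix}
=M^e(x^1)\begin{pmatrix}H(x^2)\\H(x^3)\end{pmatrix}.
\label{e:EdgeMap}
\end{equation}
For $x^1\geq\tfrac13$ this is Eq.~(\ref{e:Transition}) for $e$. For
$x^1<\tfrac13$, Eqs.~(\ref{e:Block}) and (\ref{e:Flow}) reduce it to
$H(y)=M^vH(x)$, which is Eq.~(\ref{e:Transition}) for $v$.

When $\sigma$ is a face $f$, let $e_i$ be its side along the $x^i$
axis, and define
\begin{equation}
\begin{gathered}
y^1=\Phi\bigl(x^1,\,M^{e_2}_{13}(x^2)H(x^3)\bigr),\qquad
y^2=\Phi\bigl(x^2,\,M^{e_1}_{23}(x^1)H(x^3)\bigr),\\
H(y^3)=M^f(x^1,x^2)H(x^3).
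\end{gathered}
\label{e:FaceMap}
\end{equation}
By Eqs.~(\ref{e:Block}) and (\ref{e:Flow}), this is
Eq.~(\ref{e:Transition}) for $f$ when $x^1,x^2\geq\tfrac13$, for $e_1$
when $x^1\geq\tfrac13>x^2$, and for $e_2$ when
$x^2\geq\tfrac13>x^1$. When $x^1,x^2<\tfrac13$, Eq.~(\ref{e:Block})
shows that the three coefficients in Eq.~(\ref{e:FaceMap}) form the
last column of $M^v$, and that the first two columns of $M^v$ are
those of the identity. So there it is Eq.~(\ref{e:Transition}) for
$v$.

In every case $y_B$ extends to a smooth map $N\to N$ with
$\phi\circ y_B=\phi$. Exchanging $A$ and $B$ gives its inverse, so it
is a diffeomorphism.

The map $\phi$ is also locally injective. Suppose this fails at a
point $x$, and reflect the cube so that all $x^i\leq\tfrac12$. Since
$\phi$ is injective on each zone, $x$ lies in the closures of the
zones of two different edges, or two different faces, that are
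identified in $\Sigma$. Passing to the limit shows that the
identification matches the orthogonal projections of $x$ onto these
two cells. Up to a permutation of the coordinates, the projections
are $(\tfrac13,0,0)$ and $(0,\tfrac13,0)$ for edges, and
$(\tfrac13,0,x^3)$ and $(0,\tfrac13,x^3)$ for faces. The
identification therefore fixes the origin. (For faces with
$x^3=\tfrac12$ the only alternative would reverse their common edge,
which is excluded.) It then identifies two vertices or two sides of
one link triangle, contrary to (ii).

Give $X$ the quotient topology. The diffeomorphisms $y_B$ show that
$\phi$ is open. Hence $\phi$ is a local homeomorphism, and its local
inverses form a $C^\infty$ atlas with transition maps $y_B$. Now
restrict $\phi$ to the closed cubes $[0,1]^3$. In each zone $H(z)$
then ranges over the vectors with non-negative components. By property
(a), this restriction is onto $X$, and it identifies exactly those
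points that are identified in $\Sigma$. It thus induces a continuous
bijection $\Sigma\to X$, which is a homeomorphism by invariance of
domain. This gives $\Sigma$ a differentiable structure in which every
closed cube is smoothly immersed.

To obtain the metric, use the weight
\begin{equation}
w(x)=\prod_{i=1}^3\eta\bigl(\tfrac23+2x^i\bigr)\,
\eta\bigl(\tfrac83-2x^i\bigr),
\end{equation}
which equals one on $[0,1]^3$ and has compact support in $\Omega$. A
smooth compactly supported tensor can be pushed forward by a local
diffeomorphism, by summing over preimages, and the result is smooth.
Let $g$ be the push-forward of $w\,\delta_{ab}$ by $\phi$. In the zone
of the occurrence $A$ of $\sigma$, its components are
\begin{equation}
g_{ab}(x)=\sum_B w\bigl(y_B(x)\bigr)\sum_{c=1}^3
\frac{\partial y_B^c}{\partial x^a}\,
\frac{\partial y_B^c}{\partial x^b},
\label{e:Metric}
\end{equation}
where $B$ runs over the occurrences of $\sigma$ and $y_B$ is given by
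Eq.~(\ref{e:Transition}). Every term is positive semidefinite, and on
the closed cube the term $B=A$ equals $\delta_{ab}$. This completes
the proof of Theorem~\ref{t:Criterion}.

\section{Checking the Minimal Triangulations}
\label{s:Minimal}

As in the Regina catalog, a triangulation $T$ is a set of tetrahedra
with faces glued affinely in pairs. It is \emph{minimal} if no
triangulation of the same manifold has fewer tetrahedra. Its multicube
structure is obtained by cutting each tetrahedron into four cubes, one
at each corner. The link at the center of a tetrahedron is then a
tetrahedron, the link at the center of a triangle is a triangular
bipyramid, and the link at the midpoint of an edge of valence $K$ is a
bipyramid over a $K$-gon. The links at the vertices of $T$ are
unchanged. If those are simplicial then $K\geq3$ for every edge, so
the other links are simplicial too. By Theorem~\ref{t:Criterion}, the
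structure admits a reference metric exactly when the vertex links of
$T$ are simplicial.

One family fails this test. Take tetrahedra $t_1,\ldots,t_n$, each
with vertices labeled $0123$, and make the gluings
\begin{equation}
t_1(012)=t_1(123),\qquad t_{j+1}(012)=t_j(013),\qquad
t_{j+1}(123)=t_j(023),
\label{e:Chain}
\end{equation}
with vertices matched in the order shown. The oriented edges of $t_j$
are then
\begin{equation}
01=23=a,\qquad 12=e_j,\qquad 02=13=e_{j+1},\qquad 03=e_{j+2},
\label{e:Labels}
\end{equation}
where $e_1=a$. This is a layered solid torus, in which $e_j$ is
homologous to $ja$. The last gluing
\begin{equation}
t_n(013)=t_n(302)
\label{e:Fold}
\end{equation}
closes it up to the standard layered triangulation $T_n$ of
$L(n+3,1)$~\cite{JR}. The two triangles $t_1(012)$ and $t_n(013)$ each
have a corner between the head and the tail of $a$. These corners are
distinct edges of the link with the same endpoints. Hence the
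multicube structure of $T_n$ admits no reference metric, even of class
$C^0$.

Recall that a three-manifold is $\mathbb{P}^2$-irreducible if every
embedded sphere bounds a ball and it contains no two-sided projective
plane. The second condition is automatic for orientable manifolds.

\begin{theorem}
\label{t:Minimal}
Let $T$ be a minimal triangulation, with $n$ tetrahedra, of a closed
$\mathbb{P}^2$-irreducible manifold $\Sigma$ other than $S^3$, $\RP^3$
and $L(3,1)$. Then its vertex link is simplicial unless $T=T_n$.
Consequently its $4n$-cube structure admits a smooth reference metric
if and only if $T\neq T_n$.
\end{theorem}

Loops and most double edges in these links were excluded by Martelli
and Petronio~\cite{MP9} and Burton~\cite{Burton}. Their results leave
open the case of two triangles that form M\"obius bands with a common
core edge, which is also allowed in the face-pair-reduced
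triangulations of Luo and Tillmann~\cite{LT}. The proof below uses the
disc insertion argument of Refs.~\cite{MP9,Burton}. It first recovers
the known cases, and then shows that the remaining case forces
$T=T_n$.

Two published facts are needed. Call a compact polyhedron
\emph{simple} if the link of each point embeds in the complete graph
$K_4$, and call a point a \emph{true vertex} if its link is $K_4$.
Under the hypotheses of Theorem~\ref{t:Minimal}, every simple
polyhedron in $\Sigma$ whose complement is an open ball has at least
$n$ true vertices (Matveev~\cite{Matveev}, and Ref.~\cite[Sec.~2]{MP}
for the non-orientable case). Under the same hypotheses $T$ has only
one vertex~\cite{Burton}. Let $L$ be its link. The vertices of $L$ are
the heads $e^+$ and tails $e^-$ of the edges of $T$, and the edges of
$L$ are the corners of the triangles of $T$. It suffices to exclude
loops and double edges. Without them, two triangles with the same
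vertices would make up all of $L$, whereas $L$ has $4n$ triangles.

Let $P$ be the two-skeleton of the cell decomposition dual to $T$. It
has a true vertex for each tetrahedron (denoted by the same letter), a
triple line for each triangle, and a polygon $R_e$ for each edge $e$.
The sides of $R_e$ correspond to the triangle sides that lie on $e$.
Cutting $\Sigma$ along $P$ gives a ball. Its boundary is a copy of
$L$, tiled by two copies $R_e^\pm$ of each polygon, dual to the
vertices $e^\pm$.

A loop or a double edge of $L$ is a simple closed curve $\gamma$ on
this boundary. It crosses one or two tiles, each in a chord joining
two different sides. Span $\gamma$ by a disc $D$ in the ball. In
general position $P\cup D$ is simple, and its complement consists of
two open balls. It has a new true vertex $p_i$ at each of the one or
two places where $\gamma$ crosses a triple line. If the chords lie in
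the two copies of one polygon, their images there can be arranged to
cross at most once, and a crossing is one more new true vertex $q$.
Let $m$ be the number of new true vertices.

The chords cut the polygons into open discs, called \emph{regions}. A
region is \emph{separating} if different balls lie on its two sides.
Deleting a separating region leaves a simple polyhedron whose
complement is one open ball, and it destroys every true vertex in the
closure of that region. At least $n$ of the $n+m$ true vertices must
survive, so
\begin{equation}
\text{the closure of a separating region contains at most $m$ true
vertices.}
\label{e:Count}
\end{equation}
Crossing a chord changes the adjacent ball on exactly one side of the
polygon. Hence, of two regions that are adjacent along a chord,
exactly one is separating.

Suppose first that $\gamma$ is a loop, or a double edge joining ends
of two different edges of $T$. Then some polygon contains exactly one
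chord. The closure of each of its two regions contains all $m$ new
true vertices and a corner of the polygon, which is an old true
vertex. This contradicts Eq.~(\ref{e:Count}). In particular $L$ has no
loops.

Suppose from now on that $\gamma$ consists of two corners
$\kappa_1\neq\kappa_2$ that both join $a^+$ to $a^-$, for some edge
$a$. The corner $\kappa_i$ lies in a triangle $f_i$, between the head
of a side $s_i$ and the tail of a side $s_i'$, both lying on $a$. The
chord in $R_a^+$ joins $s_1$ to $s_2$, and the chord in $R_a^-$ joins
$s_1'$ to $s_2'$. Each runs from $p_1$ to $p_2$. They do not join the
same pair of sides, since two corners share at most one side. If they
were disjoint, the closure of each of the three regions of $R_a$ would
therefore contain $p_1$, $p_2$ and an old true vertex, contradicting
Eq.~(\ref{e:Count}) with $m=2$.

It follows that $f_1\neq f_2$. Otherwise the two chords would end on a
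common side, and they could be made disjoint by choosing the order of
$p_1$ and $p_2$ along their triple line. So the chords cross, $m=3$,
and the four sides are distinct and occur in the cyclic order
$s_1,s_1',s_2,s_2'$. Order the vertices of $f_1$ so that $s_1=01$ and
$s_1'=12$, and let $e_2$ be the oriented edge $02$. It is not $a$,
since that would give a loop in $L$. Nor is it the reversed edge
$\bar a$, since $f_1$ would then have two corners joining $a^+$ to
$a^-$, which was just excluded.

The closure of the region between $s_1'$ and $s_2$ contains $q$,
$p_1$, $p_2$ and an old true vertex, so that region is not separating.
Its neighbor $Q$, between $s_1$ and $s_1'$, is therefore separating.
The closure of $Q$ contains $q$ and $p_1$, and hence exactly one old
true vertex, $t_1$.

Now examine a neighborhood of $p_1$. Three sheets of $P$ meet there,
one for each side of $f_1$, and they bound three sectors, one for each
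corner. The disc $D$ cuts the sector $\kappa_1$ into two halves that
lie in different balls, and it misses the other two sectors. The
region $Q$ contains half of sheet $s_1$ and half of sheet $s_1'$. It
faces the sector $\kappa_1$ with its $+$ side along the first and with
its $-$ side along the second. Since $Q$ is separating, these two
half-sheets leave $p_1$ in opposite directions along the triple line.
Both ends of that line thus lie in the closure of $Q$, so both are
$t_1$. Any corner joining $a^+$ to $a^-$ can play the role of
$\kappa_1$ in this argument, because there are at least two such
corners. Therefore
\begin{equation}
\begin{gathered}
\text{every triangle with a corner joining $a^+$ to $a^-$}\\
\text{has the same tetrahedron on both sides.}
\end{gathered}
\label{e:SelfGlued}
\end{equation}

The other two sectors at $p_1$ also touch opposite sides of $Q$, so
they lie in different balls. They lie on the two sides of the third
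sheet, and hence $R_{e_2}$ is separating. Call an edge
$e\neq a,\bar a$ separating if $R_e$ is, i.e.\ if $e^+$ and $e^-$ lie
on opposite sides of $\gamma$. Note that adjacent vertices of $L$,
other than $a^\pm$, lie on the same side of $\gamma$.

The rest of $T$ is now determined one tetrahedron at a time. Define a
\emph{chain} of length $k$ to be a list of distinct tetrahedra
$t_1,\ldots,t_k$, glued and labeled as in Eqs.~(\ref{e:Chain}) and
(\ref{e:Labels}), with $t_1(012)=f_1$ and with $e_{k+1}$ separating.
Two faces of $t_1$ are glued to form $f_1$, so their common edge is a
side of $f_1$ in two ways. If it were the same side both times, that
edge would have valence one. A link triangle would then have two sides
identified, and its third side would be a loop. So these are two
different sides of $f_1$ on the same edge of $T$, namely $s_1$ and
$s_1'$. This gives a chain of length one.

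Given a chain of length $k$, the only faces not yet accounted for are
$U=t_k(013)$ and $V=t_k(023)$. Each has sides $a$, $e_{k+1}$ and
$e_{k+2}$. Since $L$ has no loops, $e_{k+2}$ differs from $a$ and from
$e_{k+1}$ as an oriented edge. If $e_{k+2}=\bar a$, then the corner of
$U$ at vertex $0$ joins $a^-$ to $a^+$. By Eq.~(\ref{e:SelfGlued}),
$U$ is glued to $V$. Each of them has only one side on $e_{k+1}$, so
the gluing takes $13$ to $02$. This is Eq.~(\ref{e:Fold}), and thus
$k=n$ and $T=T_n$.

Suppose instead that $e_{k+2}\neq\bar a$. The corner of $V$ at vertex
$0$ joins the tails of $e_{k+1}$ and $e_{k+2}$, and the corner of $U$
at vertex $3$ joins their heads. So $e_{k+2}$ is separating, and it is
not the reverse of $e_{k+1}$. The three sides of $U$, and those of
$V$, thus lie on three different edges. The side $e_{k+1}$ meets the
head of $a$ in $U$ and the tail of $a$ in $V$, so $U$ is not glued to
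$V$. They are therefore glued to tetrahedra $t'$ and $t''$ outside the
chain. The closure of $R_{e_{k+1}}$ contains $t_k$, $t'$ and $t''$. It
also contains $t_{k-1}$ if $k>1$, and $p_1$ if $k=1$. By
Eq.~(\ref{e:Count}), $t'$ and $t''$ are one tetrahedron $t_{k+1}$, and
this closure contains no further true vertex.

The faces $U$ and $V$ of $t_{k+1}$ share an edge of that tetrahedron.
Suppose it does not lie on $e_{k+1}$. Then the side $e_{k+1}$ of $U$
belongs to a third face $f$ of $t_{k+1}$. The tetrahedron across $f$
contains $e_{k+1}$, and all the faces of $t_1,\ldots,t_k$ are already
used, so it is $t_{k+1}$ itself. Then $T$ consists of
$t_1,\ldots,t_{k+1}$, and the only triangles with the same tetrahedron
on both sides are $f_1$ and $f$. By Eq.~(\ref{e:SelfGlued}), $f=f_2$.
But this makes $p_2$ a fourth true vertex in the closure of
$R_{e_{k+1}}$, a contradiction.

The shared edge therefore lies on $e_{k+1}$. Label it $12$, and label
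the remaining vertices of $U$ and $V$ in $t_{k+1}$ by $0$ and $3$,
respectively. This extends the chain to length $k+1$. Since $T$ is
finite, the case $e_{k+2}=\bar a$ must eventually occur, and so
$T=T_n$. This completes the proof of Theorem~\ref{t:Minimal}.

The closed orientable census in Regina consists of minimal
triangulations of prime manifolds, and the only one of those manifolds
that is not irreducible is $S^2\times S^1$. For $n\leq8$,
Theorem~\ref{t:Minimal} therefore gives a smooth reference metric for
every entry except those representing $S^2\times S^1$ and $L(p,1)$
with $1\leq p\leq11$. (Here $L(1,1)=S^3$ and $L(2,1)=\RP^3$.) None of
these twelve manifolds appears in the tables of Ref.~\cite{LR}.

The exceptional manifolds have other small structures with simplicial
links. For $p\geq3$, the join of two $p$-gons is a simplicial
three-sphere with $p^2$ tetrahedra. Rotating both polygons by one step
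generates a free action, whose quotient is a triangulation of $L(p,1)$
with $p$ tetrahedra and the same links. It can replace $T_n$ at a cost
of twelve extra cubes. The structures for $S^3$ and $\RP^3$ in
Table~\ref{t:List} have tetrahedral links, and the one for
$S^2\times S^1$ has triangular bipyramids as links. Finally, the
second barycentric subdivision of any triangulation is a simplicial
complex, so Eq.~(\ref{e:Metric}) provides a smooth reference metric on
every closed three-manifold.

\begin{table}[ht]
\centering\small
\caption{Multicube Structures Admitting Smooth Reference Metrics. Here
$n$ is the number of tetrahedra in the given triangulation.}
\label{t:List}
\medskip
\begin{tabular}{llc}
\toprule
Manifold & Structure obtained from & $N_{\mathrm{cubes}}$\\
\midrule
$\mathbb{P}^2$-irreducible, not $L(p,1)$ & any minimal triangulation & $4n$\\
$L(p,1)$, $p\geq3$ & quotient of the join of two $p$-gons & $4p$\\
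$S^3$ & boundary of the four-cube & 8\\
$\RP^3$ & antipodal quotient of that boundary & 4\\
$S^2\times S^1$ & boundary of the cube, times a circle & 6\\
any closed three-manifold & any triangulation, subdivided twice & $2304\,n$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}
\label{s:Discussion}

Two kinds of failure were reported in Ref.~\cite{LR}. For most
structures no acceptable solution of the dihedral angle constraints
was found, and for 63 others a $C^0$ metric was found but could not be
made $C^1$. Theorem~\ref{t:Criterion} shows that there is never an
obstruction of the second kind. Theorem~\ref{t:Minimal} shows that,
apart from the exceptions listed above, failures of the first kind
come from the form assumed for the metric. The $C^1$ metrics of
Ref.~\cite{LRT} have zero extrinsic curvature on every face. The unit
normals of two such faces are parallel along their common edge, so the
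dihedral angle there must be constant. Smoothness requires only that
the extrinsic curvatures match, and Eq.~(\ref{e:Metric}) makes use of
this freedom. Its evaluation needs neither a nonlinear search nor the
solution of a differential equation.

The metric has not been tested numerically, and no claim is made about
the resolution needed to represent it. The functions $H$ and $\eta$
are smooth but steep, and were chosen to keep the proof short. Some
distortion is unavoidable on these structures. The $4n$ cube corners
at the vertex of a one-vertex triangulation share a solid angle of
$4\pi$, so in any reference metric one of them subtends at most
$\pi/n$. Keeping the distortion bounded as $n$ grows requires other
structures, such as the cubulations of Cooper and Thurston~\cite{CT}.
For a given structure, the polytopes used in Sec.~\ref{s:Angles} can
be adjusted independently at each vertex, and every choice yields a
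smooth non-degenerate metric.

\end{document}
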